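\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edd}{\varepsilon_{dd}}
\newcommand{\tn}{\tilde\nu}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A Dipolar Bose Gas in the Dilute Limit]{The Leading Order Behaviors of a 3D Dipolar Bose Gas in the Gross-Pitaevskii and Thermodynamic Regimes}
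\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bosons in three dimensions whose pair potential has a dipolar tail and may have a hard core. The tail changes sign and is not integrable. Assuming strict many-body stability, we prove that the dilute gas is governed by the pseudopotential of Yi and You: a contact term carrying the scattering length of the full potential, plus the bare dipolar kernel. We obtain the ground state energy, the chemical potential and the density in the Gross-Pitaevskii, Thomas-Fermi and thermodynamic regimes, and complete Bose-Einstein condensation in the first of these. In the thermodynamic limit the energy density depends on the shape of the container, and it is explicit for ellipsoids. We verify the stability assumption for hard spheres with a small dipole moment, and for soft potentials whose relative dipolar strength comes arbitrarily close to the collapse threshold. The proof applies a two-stage renormalization of the interaction to a single particle that is added to the ground state or removed from it.
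\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atoms with a large magnetic moment interact at long distance through a force that is attractive in some directions and repulsive in others. Condensates of such atoms have been available since the chromium experiment \cite{Gr}; see \cite{La} for a review. Their theory rests on a proposal of Yi and You \cite{YY}. At low density, the true potential should be replaceable by the sum of a contact interaction and the bare dipolar kernel. The two terms are treated very differently. The kernel enters in the Born approximation, while the contact term contains the Born series to all orders and depends on the dipole moment. This picture has been tested numerically on dipolar hard spheres \cite{RBBB}.

For repulsive potentials with integrable tails, the dilute limit is well understood. The leading order energy is due to Dyson \cite{Dy} and Lieb and Yngvason \cite{LY}. The Gross-Pitaevskii energy and condensation were established in \cite{LSY,LS}, and the second order is now known even for hard spheres \cite{FS,BBCOS}. The usual hypotheses on symmetry and range are revisited in \cite{RT}. Lee \cite{Lee} and Yin \cite{Yin} obtained the leading order for short range potentials with a small negative part.

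For dipolar potentials, the closest earlier work is that of Triay \cite{Tr1}. He derived the dipolar Gross-Pitaevskii functional for interactions $N^{3\beta-1}V(N^\beta x)$, with $\beta$ below a threshold slightly larger than $1/3$; see \cite{Tr2} for the dynamics. In that range the contact term is also given by the Born approximation. A fixed potential at low density corresponds to $\beta=1$. To our knowledge this case has remained open, and so has the leading order in the thermodynamic limit. The obstacle is the sign of the tail. The standard lower bounds discard most of the interaction, which is allowed only if it is non-negative.

We settle both problems with an idea taken from the work of Chen, Wu and Zhang \cite{CWZ} on thin Bose gases. They renormalize the interaction in stages. A truncated scattering solution turns the potential into a soft induced potential. The induced potential then drives a second equation at a larger scale, and the coupling of the two scales is treated separately. In \cite{CWZ} the second scale comes from the confinement. Here it comes from the tail.

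Fix a unit vector $\be$ and let
\[
K(x)=\frac{1-3(\be\cdot x)^2/|x|^2}{|x|^3}.
\]
We call $V:\R^3\to\R\cup\{+\infty\}$ a \emph{dipolar potential} if it is measurable, even, bounded below, and equal to $bK$ for $|x|>1$, where $b>0$. We write $V=v+V_1$, where $v=V_+\one_{B_1}$ and $V_1$ is bounded. Let $T_n=\sum_{j=1}^n-\Delta_{x_j}$. We say that $V$ is \emph{strictly stable} if there is $\delta>0$ such that, for all $n\ge2$,
\begin{equation}\label{S}
T_n+\sum_{i<j}V(x_i-x_j)\ \ge\ \delta\Big(T_n+\sum_{i<j}(v+\one_{B_1})(x_i-x_j)\Big)
\end{equation}
as quadratic forms on $L^2(\R^{3n})$. The scattering length $\fa_0$ of such a potential is defined by
\begin{equation}\label{defa}
8\pi\fa_0=\min_{w\in\dot H^1(\R^3)}\mathcal S(w),\qquad
\mathcal S(w)=2\int|\nabla w|^2+\lim_{r\to\infty}\int_{B_r}V(1-w)^2 .
\end{equation}
The limit exists because $K$ has zero spherical means. The pseudopotential of Yi and You is
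\[
U=8\pi\fa_0\delta_0+b\,\mathrm{p.v.}K .
\]
We also write $U$ for convolution with this distribution. Its symbol is
\[
8\pi\fa_0\Big(1+\edd\Big(3\frac{(\be\cdot p)^2}{|p|^2}-1\Big)\Big),\qquad \edd=\frac{b}{6\fa_0}.
\]
Thus $U$ is bounded and strictly positive on $L^2(\R^3)$ when $0<\edd<1$.

Let $\Omega\subset\R^3$ be open and non-empty with $|\partial\Omega|=0$, and let $W\ge0$ be continuous on $\R^3$. We assume that $\Omega$ is bounded or that $W(x)\to\infty$ as $|x|\to\infty$. We consider $N$ bosons in $L\Omega$ with Dirichlet boundary conditions and Hamiltonian
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\big(-\Delta_{x_j}+W(x_j/L)\big)+\sum_{i<j}V_a(x_i-x_j),\qquad V_a=a^{-2}V(\cdot/a).
\end{equation}
Its ground state energy is $E_N$. For a normalized state $\Psi$, we denote by $\gamma_N$ the one-particle density matrix with trace one, and we set
\[
\rho_N(y)=aN\int|\Psi(Ly,x_2,\dots,x_N)|^2dx_2\cdots dx_N .
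\]
We let $a\to0$ and $aN/L^3\to m\in(0,\infty)$ in one of two regions:
\[
\left\{\begin{aligned}
&\text{Region I (Gross-Pitaevskii):}&&L=1,\\
&\text{Region II (Thomas-Fermi and thermodynamic):}&&L\to\infty\text{ at an arbitrary rate.}
\end{aligned}\right.
\]
Put $\sigma=1$ in Region I and $\sigma=0$ in Region II, and define
\[
\mathcal E[\rho]=h(\rho)+\tfrac12\langle\rho,U\rho\rangle,\qquad h(\rho)=\sigma\int|\nabla\sqrt\rho|^2+\int W\rho .
\]
The domain $\mathcal D$ consists of the $\rho\ge0$ in $L^1\cap L^2$ that vanish outside $\Omega$ and satisfy $\int W\rho<\infty$. In Region I we also require $\sqrt\rho\in H^1_0(\Omega)$. For $0<\edd<1$, the functional has a unique minimizer $\rho_m$ of mass $m$. We write $\fe(m)=\mathcal E[\rho_m]$.

\subsection{Main Theorems}

\begin{theorem}[For Regions I \& II]\label{main}
Let $V$ be a strictly stable dipolar potential with $0<\edd<1$. In Regions I and II,
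\begin{equation}\label{mainE}
\frac{a}{L^3}E_N\to\fe(m),\qquad E_N-E_{N-1}\to\fe'(m).
\end{equation}
For any choice of ground states, $\rho_N\to\rho_m$ weakly as measures. If we are in Region I and $\Omega$ is connected, then $\gamma_N$ converges in trace norm to the projection onto $\sqrt{\rho_m/m}$.
\end{theorem}

Since the rate in Region II is arbitrary, the volume may be sent to infinity first.

\begin{theorem}[For the Thermodynamic Limit]\label{thermo}
Let $V$ be as in Theorem \ref{main} and let $\Omega$ be bounded. Let $E(N,\ell\Omega)$ be the Dirichlet ground state energy of $T_N+\sum_{i<j}V(x_i-x_j)$ in $\ell\Omega$. Then
\[
\lim_{\varrho\to0}\ \limsup_{\substack{\ell\to\infty\\ N/|\ell\Omega|\to\varrho}}
\Big|\frac{E(N,\ell\Omega)}{\varrho^2|\ell\Omega|}-e_\Omega\Big|=0,
\qquad
e_\Omega=\min_{\substack{0\le\rho\in L^2(\Omega)\\ \int\rho=|\Omega|}}\frac{\langle\rho,U\rho\rangle}{2|\Omega|}.
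\]
If $\Omega$ is an ellipsoid with demagnetizing factor $n_\Omega\in(0,1)$ in the direction $\be$, then
\begin{equation}\label{ell}
e_\Omega=4\pi\fa_0\big(1+\edd(3n_\Omega-1)\big).
\end{equation}
\end{theorem}

The next theorem provides potentials to which these results apply.

\begin{theorem}[Stability]\label{stab}
\
\begin{enumerate}[$(1)$]
\item Let $v_0:\R^3\to[0,\infty]$ be even, supported in $\overline B_1$, and bounded below by a positive constant near the origin. For small $b>0$, the potential $V=v_0+bK\one_{|x|>1}$ is strictly stable and $0<\edd<1$. This includes dipolar hard spheres.
\item There is a bounded even function $P$, equal to $K$ for $|x|>1$, with the following property. For every $s>0$ and all small $\lambda>0$, the potential $V=\lambda(P+s\one_{B_1})$ is strictly stable, and $\edd=(1+s)^{-1}+O(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\
\begin{enumerate}[$(1)$]
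\item Region I with $a=1/N$ is the scaling $\beta=1$. The constant $\fa_0$ belongs to the full potential, tail included.
\item The hypotheses are close to necessary. If the left side of \eqref{S} has negative spectrum for some $n$, then well separated $n$-particle clusters give $E_N\le-ca^{-2}N$ in Region I. If $\edd>1$, the symbol of $U$ takes negative values, and $\mathcal E$ is unbounded below at fixed mass.
\item The results concern the leading order, without a rate. We do not prove the second order correction predicted in \cite{LP}. Nor do we claim that the limit $\ell\to\infty$ exists at fixed $\varrho$.
\end{enumerate}
\end{remark}

\subsection{Outline of the Proof}

The renormalizations are listed in Table \ref{tab}. The first removes the singularity at the scale $a$. The second carries the induced potential to a small scale $\eps$ that is independent of $a$.

\begin{table}[ht]
\centering
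\caption{The renormalizations}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Stage&Replacement&Estimate\\ \hline
Short range&$V\to Y$&Lemma \ref{short}\\ \hline
Long range&$Y\to U*\varphi_\eps$&Lemma \ref{long}\\ \hline
Coupling of the correlations with the tail&error term&Lemma \ref{factor}\\ \hline
\end{tabular}
\end{table}

In \cite{CWZ} the renormalizations are unitary maps acting on all particles. We apply them to one particle and estimate the chemical potential $\mu_N=E_N-E_{N-1}$. Adding a correlated particle gives an upper bound on $\mu_N$. Removing one gives a lower bound: we test the eigenvalue equation and use $H_{N-1}\ge E_{N-1}$, as in Lieb's bound on ionization \cite{Li}. The test function carries the scattering solution, like the oscillating test functions of homogenization theory \cite{CM}.

In the lower bound, each singular error term pairs the ground state with a function that is smooth in the position of the removed particle. It can therefore be estimated by the Cauchy-Schwarz inequality and the a priori bounds that follow from \eqref{S}. No sign is needed for the tail. The two bounds on $\mu_N$, used for consecutive values of $N$, force the density to be $\rho_m$. The energy follows by summing the chemical potentials.

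Section \ref{sec2} contains the a priori bounds and Section \ref{sec3} the scattering equations. We state the bounds on $\mu_N$ in Section \ref{sec4} and deduce Theorems \ref{main} and \ref{thermo} in Section \ref{sec5}. The bounds are proved in Sections \ref{sec6} and \ref{sec7}. Section \ref{sec8} proves Theorem \ref{stab}.

\section{Formalism and A Priori Bounds}\label{sec2}

We fix three smooth functions.
\begin{itemize}
\item $\varphi\in C_c^\infty(B_1)$ is radial and non-negative with $\int\varphi=1$. We write $\varphi_r=r^{-3}\varphi(\cdot/r)$.
\item $\chi\in C_c^\infty(B_1)$ is radial, $0\le\chi\le1$, and $\chi=1$ on $B_{1/2}$. We write $\chi_r=\chi(\cdot/r)$.
\item $\vartheta:[0,\infty)\to[0,1]$ equals $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$.
\end{itemize}
The constants in $\lesssim$ do not depend on $a$, $L$, or the auxiliary parameters $R,\eps,M,k$ used below. Those in $\lesssim_*$ and $O_*$ may depend on the auxiliary parameters, but not on $a$ or $L$. We always take $a$ small for given auxiliary parameters.

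\subsection{Ground States}

Let $\cU_n$ be the total potential in $H_n$. It is bounded below. We define $H_n$ by its quadratic form on the functions in $H^1_0((L\Omega)^n)$ with $\int\cU_n|\Psi|^2<\infty$, with the convention $\infty\cdot0=0$. Functions are extended by zero, and $E_0=0$. The form domain embeds compactly in $L^2$, so a ground state exists whenever the domain is non-trivial.

Replacing $|\Psi|^2$ by its average over permutations, and taking the square root, does not increase the energy. Hence $E_n$ is also the infimum over functions without symmetry. The positive and negative parts of the real and imaginary parts of a ground state are ground states or zero. It therefore suffices to prove Theorem \ref{main} for non-negative ground states.

\begin{lemma}\label{sub}
Let $\Psi\ge0$ be a ground state of $H_n$, and let $0\le\Xi\in H^1(\R^{3n})$. Then
\[
\int\nabla\Xi\cdot\nabla\Psi+\cU_n\Xi\Psi\le E_n\int\Xi\Psi .
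\]
\end{lemma}
\begin{proof}
For $s>0$, test the eigenvalue equation with $\min\{\Xi,\Psi/s\}$, which belongs to the form domain. The gradient term is at least $\int_{\{\Xi<\Psi/s\}}\nabla\Xi\cdot\nabla\Psi$. Let $s\to0$, using monotone convergence for the other terms.
\end{proof}

\subsection{Counting Pairs}

The next lemma is proved by the cell method of \cite{LY}, applied on each dyadic scale.

\begin{lemma}\label{pairs}
For all $n\ge2$ and $r\ge1$,
\[
r^{-3}\sum_{i<j}\one_{|x_i-x_j|\le r}\lesssim T_n+\sum_{i<j}\one_{B_1}(x_i-x_j).
\]
\end{lemma}
\begin{proof}
Let $\mathsf H$ be the operator on the right side, with Neumann conditions in a cube of side $r=2^l$, $l\ge-1$. Let $c_l$ be the largest constant such that $\mathsf H\ge c_lr^{-3}n(n-1)$ for all $n\ge2$. Then $c_{-1}=1/16$, and the constant trial function gives $c_l\lesssim1$. Divide the cube into eight subcubes, containing $n_1,\dots,n_8$ particles. This gives
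\[
\mathsf H\ge Z:=8c_{l-1}r^{-3}\sum_q n_q(n_q-1)\ge c_{l-1}r^{-3}n(n-8).
\]
Also $\inf\operatorname{spec}\mathsf H>0$ for each $n\ge2$. By induction, $c_l>0$ for all $l$.

Now let $r$ be large. For $n\ge r^{1/4}$, the last display loses at most a factor $1-8r^{-1/4}$ in the constant. For $n<r^{1/4}$ we have $\|Z\|_\infty\lesssim r^{-5/2}$, and the mean of $Z$ is $\bar Z=c_{l-1}r^{-3}n(n-1)$. Let $\Pi$ be the projection onto constants and $t=r^{-1/8}$. Then
\[
\mathsf H\ge tT_n+(1-t)Z\ge(1-t)^2\bar Z\,\Pi+\big(t\pi^2r^{-2}-t^{-1}\|Z\|_\infty\big)\Pi^\perp\ge(1-t)^2\bar Z .
\]
Hence $c_l\ge(1-C2^{-l/8})c_{l-1}$ for large $l$, and $\inf_lc_l>0$.

Given any $r\ge1$, apply this bound in each cube of a grid whose side is a power of two in $[2r,4r)$. Then average over translations of the grid. Two points at distance at most $r$ share a cube with probability at least $1/8$.
\end{proof}

Fix constants $C_0,C_1$. A normalized symmetric $n$-particle state is called \emph{admissible} if $n\le C_0L^3/a$ and its energy is at most $C_1L^3/a$. We write $\EE$ for the expectation with respect to $|\Psi|^2$. To a configuration $X=(x_j)$ we associate the measure
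\[
\nu=\nu_X=a\sum_j\delta_{x_j},
\]
so that $\EE\nu=\rho_n(\cdot/L)$. By \eqref{S}, Lemma \ref{pairs} and scaling, $E_n\ge0$, and admissible states satisfy
\begin{gather}
\langle T_n\rangle+\EE\sum_jW(x_j/L)+\EE\sum_{i<j}v_a(x_i-x_j)\lesssim L^3/a,\label{ap1}\\
\EE\sum_{i\ne j}\one_{|x_i-x_j|\le r}\lesssim r^3L^3/a^2\qquad(r\ge a).\label{ap2}
\end{gather}
Here $v_a=a^{-2}v(\cdot/a)$. Expanding the square and using \eqref{ap2}, we obtain
\begin{equation}\label{ap3}
\EE\big\|r^{-3}\one_{B_r}*\nu\big\|_2^2\lesssim L^3\qquad(r^3\ge a).
\end{equation}

\section{Properties of Scattering Equations}\label{sec3}

\subsection{Short Range Scattering Equation}

Let $\Gamma_r=|x|^{-1}*\varphi_r$. By Newton's theorem, $\Gamma_r=|x|^{-1}$ outside $B_r$ and $|\nabla\Gamma_r|\lesssim(r+|x|)^{-2}$. Since $\mathrm{p.v.}K=-(\partial_\be^2-\frac13\Delta)|x|^{-1}$, the function $K*\varphi_r$ has zero spherical means and equals $K$ outside $B_r$.

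\begin{lemma}\label{short}
The minimum in \eqref{defa} is attained. For each $R\ge4$ there are a function $f$, a number $\fa_R$ and a vector field $\bJ_R\in L^2$ supported in $\overline B_R$ with the following properties.
\begin{enumerate}[$(1)$]
\item $0\le f\lesssim1$, $f=1$ outside $B_R$, and $\int|\nabla f|^2+vf^2<\infty$.
\item As $R\to\infty$, we have $\mathcal S(1-f)\to8\pi\fa_0$, $\fa_R\to\fa_0$ and $\|\bJ_R\|_2\to0$.
\item Let $U_R=8\pi\fa_R\delta_0+b\,\mathrm{p.v.}K$. The induced potential
\[
Y=U_R*\varphi_R+\dv\bJ_R
\]
belongs to $L^2$. For compactly supported $\xi\in H^1$ with $\int v\xi^2<\infty$,
\begin{equation}\label{scat}
\int2\nabla f\cdot\nabla\xi+Vf\xi=\int Y\xi .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $V_1\in L^{6/5}\cap L^{3/2}$ and
\[
\mathcal S(w)=\int\big(2|\nabla w|^2+v(1-w)^2+V_1(w^2-2w)\big)+\int_{B_1}V_1 .
\]
Write $w=\chi_2+\xi$. Then $\mathcal S$ is the sum of a constant, a bounded linear functional of $\xi\in\dot H^1$, and the form $\int2|\nabla\xi|^2+V\xi^2$. By \eqref{S} with $n=2$, this form is at least $\delta\int(2|\nabla\xi|^2+v\xi^2)$. So there is a unique minimizer $w_*$, and $f_*=1-w_*$ solves $-2\Delta f_*+Vf_*=0$ weakly.

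Since $|f_*|$ gives the same value, $f_*\ge0$. The argument of Lemma \ref{sub} shows that $-2\Delta f_*\le V_-f_*$. The local bound for subsolutions \cite[Theorem 8.17]{GT} then gives $\sup_{B_1(x)}f_*\lesssim\|f_*\|_{L^2(B_2(x))}\lesssim1$ for every $x$.

Put $f=1-\chi_Rw_*$. Then (1) holds. Moreover $\mathcal S(1-f)\to8\pi\fa_0$, because $\chi_Rw_*\to w_*$ in $\dot H^1$ and the two functions agree on $B_1$. Testing the equation for $f_*$ with $\chi_R\xi$ gives \eqref{scat} with
\[
Y=b(1-\chi_R)K+Z_R,\qquad Z_R=4\nabla\chi_R\cdot\nabla w_*+2w_*\Delta\chi_R .
\]
By Hardy's inequality, both $\nabla w_*$ and $w_*/|x|$ are in $L^2$. Hence $\|Z_R\|_2=o(R^{-1})$ and $\|Y\|_{6/5}\to0$.

Define $8\pi\fa_R=\int Z_R$. Taking $\xi=\chi_{4R}f$ in \eqref{scat} yields
\[
\mathcal S(1-f)=8\pi\fa_R-\int Y\chi_Rw_* .
\]
The last integral is at most $\|Y\|_{6/5}\|w_*\|_6$ in absolute value, so $\fa_R\to\fa_0$.

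Finally, $Y-U_R*\varphi_R$ is supported in $\overline B_R$, has integral zero, and has $L^2$ norm $o(R^{-1})$. Solve the Neumann problem in $B_R$ with this right side. Let $\bJ_R$ be the gradient of the solution, extended by zero. Poincar\'e's inequality gives $\|\bJ_R\|_2\lesssim R\cdot o(R^{-1})$.
\end{proof}

\subsection{Induced Long Range Equation}

Put $Y^a=a^{-3}Y(\cdot/a)$.

\begin{lemma}\label{long}
Let $aR<\eps<1$. Then $Y^a=U_R*\varphi_\eps+\dv\bJ$ for a vector field $\bJ$ such that, in admissible states,
\begin{equation}\label{Jbound}
\EE\big\||\bJ|*\nu\big\|_2^2\lesssim\big(\|\bJ_R\|_2^2+R^{-1}+\eps^2+O_*(a)\big)L^3 .
\end{equation}
Moreover,
\begin{equation}\label{Ysmooth}
|Y^a*\varphi_\eps-U_R*\varphi_\eps|\lesssim_*a\one_{B_{2\eps}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathsf A=(2\fa_R-b/3)I+b\,\be\otimes\be$. Then $U_R=-\dv(\mathsf A\nabla|x|^{-1})$, which is homogeneous of degree $-3$. So we may take
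\[
\bJ=a^{-2}\bJ_R(\cdot/a)-\mathsf A\nabla(\Gamma_{aR}-\Gamma_\eps).
\]
Thus $|\bJ|\lesssim h_1+h_2$, where $h_1=a^{-2}|\bJ_R(\cdot/a)|$ and $h_2=(aR+|x|)^{-2}\one_{B_\eps}$. For the autocorrelations $h\star h(x)=\int h(x+z)h(z)\,dz$ we have
\[
h_1\star h_1\le a^{-1}\|\bJ_R\|_2^2\one_{B_{2aR}},\qquad h_2\star h_2\lesssim(aR+|x|)^{-1}\one_{B_{2\eps}} .
\]
Now $\|h*\nu\|_2^2=a^2\sum_{i,j}h\star h(x_i-x_j)$. The diagonal terms give the first two terms in \eqref{Jbound}. By \eqref{ap2}, summed over dyadic $r$, the other terms contribute $O_*(a^2)L^3$ for $h_1$ and $O(\eps^2)L^3$ for $h_2$.

Replacing $\Gamma_\eps$ by $|x|^{-1}$ shows that $Y^a-U_R$ is the divergence of a field supported in $\overline B_{aR}$ with $L^1$ norm $O_*(a)$. This proves \eqref{Ysmooth}.
\end{proof}

\subsection{The Correlation Factor}

Let $X=(x_j)$ be a configuration and $x$ the position of one more particle. We regard the following as functions of $(x,X)$:
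\[
f_j=f\Big(\frac{x-x_j}a\Big),\quad V_j=V_a(x-x_j),\quad v_j=v_a(x-x_j),\quad \one_j=\one_{|x-x_j|\le2aR}.
\]
We write $\nabla=\nabla_x$ and $\nabla_j=\nabla_{x_j}$. The correlation factor is
\begin{equation}\label{defF}
F(x,X)=\vartheta\Big(\sum_j\chi_{2aR}(x-x_j)\Big)\prod_jf_j .
\end{equation}
Its first factor vanishes if two particles lie within distance $aR$ of $x$. To describe the errors, we set
\begin{gather*}
\cA=\Big\{\sum_j\one_j\ge1\Big\},\qquad\cB=\Big\{\sum_j\one_j\ge2\Big\},\\
d_j=|\nabla f_j|+a^{-1}\one_j+v_j^{1/2}f_j,\qquad n_j=\#\{i\ne j:|x_i-x_j|\le4aR\}.
\end{gather*}
We also split the potential as
\[
V_j=v_j+V_j^{\rm near}+V_j^{\rm far},\qquad V_j^{\rm far}=ab\,\big((1-\chi)K\big)(x-x_j).
\]
Then $|V_j^{\rm near}|\lesssim a(a+|x-x_j|)^{-3}\one_{|x-x_j|\le1}$, and $f_j=1$ wherever $V_j^{\rm far}\ne0$.

\begin{lemma}\label{factor}
We have $0\le F\lesssim1$, $F=1$ off $\cA$, and $\nabla F=-\sum_j\nabla_jF$. Furthermore,
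\begin{gather}
|\nabla_jF|\lesssim d_j,\qquad|\nabla_jF-\nabla_jf_j|\lesssim\one_\cB d_j,\qquad\int d_j^2\,dx\lesssim_*a,\label{F1}\\
|F-f_j|\lesssim\min\Big\{1,\sum_{i\ne j}\one_i\Big\},\qquad 0\le v_j(f_j-F)\le\one_\cB v_jf_j,\label{F2}\\
\Big(\one_\cB\sum_jd_j\Big)^2\le\one_\cB\sum_j(1+n_j)d_j^2\le2\sum_jn_jd_j^2 .\label{F3}
\end{gather}
If $X$ is distributed according to an admissible state, then
\begin{gather}
\EE\int\Big(\one_\cA+\sum_jn_jd_j^2\Big)dx\lesssim_*a^2L^3,\label{F4}\\
\EE\int\sum_{i\ne j}|V_j^{\rm near}|\one_i\,dx\lesssim_*a^2|\ln a|L^3,\qquad
\EE\int\Big|\sum_jV_j^{\rm far}\Big|^2dx\lesssim L^3.\label{F5}
\end{gather}
\end{lemma}
\begin{proof}
Where the first factor in \eqref{defF} or its derivative is non-zero, at most one $f_j$ differs from $1$. Off $\cB$, the first factor equals $1$ and its derivative vanishes. These two facts and Lemma \ref{short}(1) give the statements up to \eqref{F2}. If $\one_j=1$, then $\sum_i\one_i\le1+n_j$, and on $\cB$ also $n_j\ge1$. This gives \eqref{F3}.

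For \eqref{F4}, note that $\int\one_\cA\,dx\lesssim_*a^3n$, and that $\EE\sum_jn_j\lesssim_*aL^3$ by \eqref{ap2}. The first expression in \eqref{F5} is bounded by
\[
C_*a^4\,\EE\sum_{i\ne j}(a+|x_i-x_j|)^{-3}\one_{|x_i-x_j|\le2},
\]
to which we apply \eqref{ap2} on dyadic scales. Finally, $(1-\chi)K-K*\varphi$ is bounded and supported in $\overline B_1$, and convolution with $\mathrm{p.v.}K$ is bounded on $L^2$. So the last bound follows from \eqref{ap3}.
\end{proof}

\section{Chemical Potentials}\label{sec4}

The following bounds hold under the hypotheses of Theorem \ref{main}.

\begin{proposition}\label{add}
Let $\psi\in C_c^\infty(\Omega)$ be real with $\|\psi\|_2=1$. If $H_n$ has an admissible ground state, with rescaled density $\rho_n$, then
\[
\mu_{n+1}\le L^{-2}\int|\nabla\psi|^2+\int W\psi^2+\int(U\psi^2)\rho_n+o(1).
\]
For fixed $\psi$, $C_0$ and $C_1$, the error tends to zero as $a\to0$, uniformly in $n\ge0$ and $L\ge1$.
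\end{proposition}
\noindent\emph{Proof.} See Section \ref{sec6}.

\begin{corollary}\label{crude}
For each $C_0$ there is $C_2$ such that $\mu_n\le C_2$ and $0\le E_n\le C_2n$ for all small $a$, all $L\ge1$ and all $1\le n\le C_0L^3/a$.
\end{corollary}
\begin{proof}
Fix $\psi$. Let $C_2=1+\int(|\nabla\psi|^2+W\psi^2)+C_0\|U\psi^2\|_\infty$ and $C_1=C_0C_2$. Apply Proposition \ref{add} inductively, starting from $n=0$.
\end{proof}

Thus all ground states below are admissible. By \eqref{ap1}, along a subsequence $\rho_N$ converges weakly to a measure $\rho$ of mass $m$. In Region I we may also assume that $\gamma_N\to\gamma$ in trace norm.

\begin{proposition}\label{rem}
Consider non-negative ground states along such a subsequence. Then $\rho\in\mathcal D$, and
\begin{equation}\label{remeq}
m\liminf\mu_N\ge\sigma m\Tr(-\Delta\gamma)+\int W\rho+\langle\rho,U\rho\rangle\ge h(\rho)+\langle\rho,U\rho\rangle .
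\end{equation}
The trace is absent in Region II.
\end{proposition}
\noindent\emph{Proof.} See Section \ref{sec7}.

\section{Proof of the Main Theorems}\label{sec5}

\subsection{More about the Effective Functional}

The functional $h$ is convex, weakly lower semicontinuous and homogeneous of degree one, and $U$ is strictly positive. Existence and uniqueness of $\rho_m$ follow by the direct method. Define $\mu(m)$ by
\[
m\mu(m)=h(\rho_m)+\langle\rho_m,U\rho_m\rangle .
\]
Varying $\rho_m$ along segments of mass $m$, and then using homogeneity, we get
\begin{equation}\label{VI}
h(\rho)+\langle\rho,U\rho_m\rangle\ge\mu(m)\int\rho\qquad(\rho\in\mathcal D).
\end{equation}
It follows that
\[
\fe(m)+\mu(m)(m'-m)\le\fe(m')\le\mathcal E[m'\rho_m/m].
\]
Hence $\fe$ is convex and continuously differentiable, with $\fe'=\mu$ and $\fe(0+)=0$.

\subsection{Proof of Theorem \ref{main}}

Start with any subsequence. For each $q\in\mathbb Z$ choose a non-negative ground state of $H_{N+q}$, taking the given one for $q=0$. By a diagonal argument we may assume that $\rho_{N+q}\to\rho^{(q)}$ and $\mu_{N+q}\to\mu^{(q)}$ for all $q$. In Region I we may also assume that the density matrices converge. By Corollary \ref{crude} and Proposition \ref{rem}, we have $0\le\mu^{(q)}\le C_2$, and $\rho^{(q)}$ is bounded in $L^2$ uniformly in $q$. Put
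\[
y_q=\langle\rho_m,U(\rho^{(q)}-\rho_m)\rangle,\qquad z_q=\langle\rho^{(q)}-\rho_m,U(\rho^{(q)}-\rho_m)\rangle .
\]
Then $y_q$ is bounded and $|y_q|\lesssim z_q^{1/2}$.

Proposition \ref{rem} and \eqref{VI} give $m\mu^{(q)}\ge m\mu(m)+y_q+z_q$. Next apply Proposition \ref{add} with $n=N+q-1$ and pass to the limit. Then let $\psi$ tend to $\sqrt{\rho_m/m}$ in $L^4$ and in $L^2((1+W)dx)$, and also in $H^1$ in Region I. This gives $m\mu^{(q)}\le m\mu(m)+y_{q-1}$. Together,
\begin{equation}\label{chain}
y_q+z_q\le m\big(\mu^{(q)}-\mu(m)\big)\le y_{q-1}\qquad(q\in\mathbb Z).
\end{equation}
Summing over $q$ shows that $\sum_qz_q<\infty$. Therefore $y_q\to0$ as $q\to\pm\infty$. Summing again, we find $\sum_qz_q\le0$. So $\rho^{(q)}=\rho_m$ and $\mu^{(q)}=\mu(m)$ for all $q$. This proves the convergence of $\rho_N$ and of $\mu_N$.

The argument applies to every sequence with a positive limiting mass. Hence, for each $s>0$, the difference $\mu_n-\mu(an/L^3)$ tends to zero uniformly for $sN\le n\le N$. Also $0\le E_{\lceil sN\rceil}\lesssim sN$ by Corollary \ref{crude}. Summing the chemical potentials and letting $s\to0$ gives
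\[
aL^{-3}E_N\to\int_0^m\mu(m')\,dm'=\fe(m).
\]

Finally consider Region I with $\Omega$ connected. Let $\mathsf h=-\Delta+W+U\rho_m$ with Dirichlet conditions on $\Omega$, where $U\rho_m\in L^2$ acts as a potential. By \eqref{VI}, its lowest eigenvalue is $\mu(m)$, with eigenfunction $\sqrt{\rho_m}$. This eigenvalue is simple by the Perron-Frobenius theorem. The first inequality in \eqref{remeq} now reads $\Tr(\mathsf h\gamma)\le\mu(m)$. So $\gamma$ is the projection onto $\sqrt{\rho_m/m}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thermo}}

Take $W=0$, $a=\sqrt\varrho$ and $L=a\ell$. By scaling, $E(N,\ell\Omega)=a^2E_N$ and $aN/L^3=N/(\varrho\ell^3)$. Therefore
\[
\frac{E(N,\ell\Omega)}{\varrho^2|\ell\Omega|}=\frac{aE_N}{L^3|\Omega|}.
\]
If the claim failed, we could choose a sequence with $a\to0$, $L\to\infty$ and $aN/L^3\to|\Omega|$ along which this ratio stays away from $e_\Omega=\fe(|\Omega|)/|\Omega|$. This would contradict Theorem \ref{main}.

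The Newtonian potential of an ellipsoid is a quadratic polynomial inside it. By definition, $-\partial_\be^2(|x|^{-1}*\one_\Omega)=4\pi n_\Omega$ there. Thus $U\one_\Omega=8\pi\fa_0+4\pi b(n_\Omega-\frac13)$ is constant in $\Omega$. By convexity $\one_\Omega$ is the minimizer, and \eqref{ell} follows.\hfill$\Box$

\section{Renormalization for an Added Particle}\label{sec6}

In this section we prove Proposition \ref{add}. Let $\Psi(X)$ be the ground state of $H_n$. Put $\psi_L=L^{-3/2}\psi(\cdot/L)$ and $G=\psi_L(x)F(x,X)$. We use $G\Psi$ as a trial state, which is allowed since no symmetry is required. The function $X\mapsto\int G^2dx$ is bounded and Lipschitz by \eqref{F1}. Testing the equation for $\Psi$ with $(\int G^2dx)\Psi$ gives
\begin{equation}\label{addid}
\mu_{n+1}\,\EE\int G^2dx\le\EE\int\Big(|\nabla G|^2+\sum_j|\nabla_jG|^2+\Big(W(x/L)+\sum_jV_j\Big)G^2\Big)dx .
\end{equation}
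We estimate the terms using $\psi_L^2+|\nabla\psi_L|^2\lesssim L^{-3}$ and Lemma \ref{factor}.

\emph{One-body terms.} By \eqref{F4}, we may replace $F$ by $1$ in $\EE\int G^2$ and in $\EE\int(|\nabla\psi_L|^2+W(x/L)\psi_L^2)F^2$. The error is $O_*(a^2)$. The cross term $2\psi_LF\,\nabla\psi_L\cdot\nabla F$ contributes $O_*(a)$, because $\int d_j\,dx\lesssim_*a^2$.

\emph{Short range terms.} By \eqref{F1}--\eqref{F3},
\[
\Big||\nabla F|^2+\sum_j|\nabla_jF|^2+\sum_jv_jF^2-\sum_j\big(2|\nabla f_j|^2+v_jf_j^2\big)\Big|\lesssim\sum_jn_jd_j^2 .
\]
By \eqref{F4} this contributes $O_*(a^2)$.

\emph{Coupling with the tail.} Replacing $V_j^{\rm near}F^2$ by $V_j^{\rm near}f_j^2$ costs $O_*(a^2|\ln a|)$, by \eqref{F2} and \eqref{F5}. For the far part,
\[
\Big|\sum_jV_j^{\rm far}(F^2-f_j^2)\Big|\lesssim\one_\cA\Big|\sum_jV_j^{\rm far}\Big| .
\]
This contributes $O_*(a)$ by the Cauchy-Schwarz inequality, \eqref{F4} and \eqref{F5}.

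Put $Z=2|\nabla f|^2+Vf^2$ and $Z^a=a^{-3}Z(\cdot/a)$. We have shown that the right side of \eqref{addid} equals
\[
L^{-2}\int|\nabla\psi|^2+\int W\psi^2+\EE\int\Big(\int Z^a(x-y)\psi_L(x)^2dx\Big)d\nu(y)+O_*(a).
\]
The function $Z$ equals $bK$ outside $B_R$, and $\int_{B_R}Z=\mathcal S(1-f)$. Since $|\nabla\psi_L^2|\lesssim L^{-3}$, the inner integral is
\[
L^{-3}\Big((U\psi^2)(y/L)+\big(\mathcal S(1-f)-8\pi\fa_0\big)\psi(y/L)^2+O_*(a)\Big),
\]
uniformly in $y$. Recall that $\EE\nu=\rho_n(\cdot/L)$ and $\int\rho_n\le C_0$. Let $a\to0$ and then $R\to\infty$. Lemma \ref{short}(2) completes the proof.\hfill$\Box$

\section{Renormalization for a Removed Particle}\label{sec7}

In this section we prove Proposition \ref{rem}. Write the ground state as $\Psi(x,X)\ge0$, where $X=(x_2,\dots,x_N)$, and let $\nabla'$ be the gradient in $X$. Quantities such as $\nu$ and $F$ are built from $X$, except under $\EE$, where they are built from all $N$ particles. Outside $\EE$, unmarked integrals and norms are taken over all variables. Dividing \eqref{ap1} and \eqref{ap2} by $N\asymp L^3/a$ gives
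\begin{equation}\label{one}
\frac{\langle T_N\rangle}N+\int\sum_jv_j\Psi^2\lesssim1,\qquad
\int\sum_j\one_j\Psi^2\lesssim_*a^2,\qquad
\int\sum_j|V_j^{\rm near}|\Psi^2\lesssim|\ln a| .
\end{equation}

\subsection{A Cut-off on the Local Density}

Fix an integer $k\ge2$, and set
\[
\eps=k^{-4(k+1)},\qquad\tn=\varphi_\eps*\nu,\qquad S(z,X)=\int e^{-|z-y|}\tn(y)^2dy .
\]
By \eqref{ap3}, $\EE\int\tn^2+\EE\int S\lesssim L^3$. Hence there is $M\in\{k^4,k^8,\dots,k^{4k}\}$ with
\begin{equation}\label{pigeon}
\EE\int\tn^2\one_{M\le S<k^4M}\lesssim L^3/k .
\end{equation}
Put $\Lambda=\eps^{-3/2}M^{1/2}$. Then $\Lambda\eps^2\le k^{-2}$. By Lemma \ref{short}(2) we can choose $R$, depending only on $k$, so that
\begin{equation}\label{choiceR}
\Lambda\big(\|\bJ_R\|_2^2+R^{-1}+|\fa_R-\fa_0|\big)\le k^{-2}.
\end{equation}
The cut-off is $\theta(z,X)=\vartheta(S(z,X)/M)$. With convolutions acting on the first variable, define the non-negative functions
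\[
u=\varphi_\eps*\Psi,\qquad\Phi=\varphi_\eps*(F\Psi),\qquad\eta=\varphi_\eps*(\theta^2\Phi).
\]

\begin{lemma}\label{cut}
\
\begin{enumerate}[$(1)$]
\item We have $|\nabla\theta|\lesssim\one_{S\ge M}$ and $|\nabla'\theta|^2\lesssim_*a$. Adding a particle to $X$ changes $\theta$ by $O_*(a)$.
\item There is a constant $C_3$, independent of $k$, such that the weight
\[
p(x,X)=\eps^{-3}\,\one_{\nu(B_{4\eps}(x))\le C_3\eps^3\Lambda}\int_{B_{2\eps}(x)}\Psi(y,X)^2dy
\]
satisfies, for $|x-z|\le\eps$,
\begin{equation}\label{pdom}
\big(\theta^2(u^2+\Phi^2+\varphi_\eps*\Psi^2)\big)(z)+\eta(x)^2+\eps^2|\nabla\eta(x)|^2\lesssim p(x).
\end{equation}
\item Let $\cG(x,X)\ge0$ be symmetric in $X$ and non-decreasing under the addition of particles. Let $g$ be a bounded function. Then
\begin{equation}\label{palm}
\int p\,\cG\lesssim\frac\Lambda{L^3}\,\EE\int\cG\,dx,\qquad
\int p\,|g*\nu|^2\lesssim\frac\Lambda{L^3}\,\EE\|g*\nu\|_2^2+a^2\|g\|_\infty^2 .
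\end{equation}
\item We have
\begin{equation}\label{close}
\|\Phi-u\|+\|\nabla(\Phi-u)\|\lesssim_*a,\qquad\|u-\Psi\|+\|u\one_{S\ge M}\|\lesssim k^{-1},
\end{equation}
and $\EE\int\tn\one_{S\ge M}\lesssim k^{-2}L^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first bound follows from $|\nabla S|\le S$. For the second, the Cauchy-Schwarz inequality gives
\[
|\nabla'S|^2\lesssim_*a\int e^{-2|z-y|}\tn(y)^2\,\nu(B_\eps(y))\,dy\lesssim_*aS^{3/2},
\]
where we used $\nu(B_\eps(y))\le\int_{B_{2\eps}(y)}\tn\lesssim(e^{|z-y|}S)^{1/2}$. By the triangle inequality, adding a particle changes $S^{1/2}$ by $O_*(a)$.

(2) If $\theta(z)\ne0$, then $\nu(B_{5\eps}(z))\le\int_{B_{6\eps}(z)}\tn\lesssim\eps^{3/2}M^{1/2}=\eps^3\Lambda$. This determines $C_3$. The rest follows from the Cauchy-Schwarz inequality and $F\lesssim1$.

(3) By symmetry, any of the $N$ particles can play the role of $y$ in the definition of $p$. Average over the $N$ choices. For a given $x$ and a given configuration, at most $C_3\eps^3\Lambda/a+1$ choices contribute. Since $aN\asymp L^3$, the first bound follows. For the second, note also that removing one particle changes $g*\nu$ by at most $a\|g\|_\infty$, and that $\int p\lesssim1$.

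(4) We have $\Phi-u=\varphi_\eps*((F-1)\Psi)$, and $\|\one_\cA\Psi\|\lesssim_*a$ by \eqref{one}. Also $\|u-\Psi\|\lesssim\eps\|\nabla\Psi\|$. The Cauchy-Schwarz and Chebyshev inequalities give $\EE\int\tn\one_{S\ge M}\lesssim M^{-1/2}L^3$. Since $u^2\le\varphi_\eps*\Psi^2$ and $S$ increases with added particles, averaging as in (3) gives $\|u\one_{S\ge M}\|^2\le(aN)^{-1}\EE\int\tn\one_{S\ge M}$.
\end{proof}

\subsection{The Variational Inequality}

Apply Lemma \ref{sub} with $\Xi=\eta F$. Note that $\int\Xi\Psi=\|\theta\Phi\|^2$ and
\[
\nabla'\Xi\cdot\nabla'\Psi=\nabla'\eta\cdot\nabla'(F\Psi)-\Psi\nabla'\eta\cdot\nabla'F+\eta\nabla'F\cdot\nabla'\Psi .
\]
Let $\mathsf q\ge0$ be the form of $H_{N-1}-E_{N-1}$. For almost every $z$, the function $\Phi(z,\cdot)$ lies in its domain, since it is in $H^1$ and $0\le\Phi\lesssim u$. The first term on the right, together with $(\cU_{N-1}-E_{N-1})\Xi\Psi$, integrates to
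\[
\int\mathsf q(\theta^2\Phi,\Phi)\,dz=\int\mathsf q(\theta\Phi,\theta\Phi)\,dz-\int|\nabla'\theta|^2\Phi^2\ge-O_*(a).
\]
Since $\Xi\Psi\ge0$, we may replace $W(x/L)$ by $W_k(x)=\min\{W(x/L),\sqrt k\}$. We obtain
\begin{equation}\label{basic}
\mu_N\|\theta\Phi\|^2\ge\int F\nabla\eta\cdot\nabla\Psi+\int W_k\eta F\Psi+I-C\mathcal R-O_*(a),
\end{equation}
where
\begin{align*}
I&=\sum_j\int\eta\big(\nabla_jF\cdot(\nabla_j-\nabla)\Psi+V_jF\Psi\big),\\
\mathcal R&=\sum_j\int\Psi d_j\big(|\nabla\eta|+|\nabla_j\eta|\big).
\end{align*}

By \eqref{pdom}, \eqref{palm} and \eqref{F4}, we have $\|\one_\cA\eta\|+\|\one_\cA\nabla\eta\|\lesssim_*a$. With \eqref{close}, this gives
\[
\int F\nabla\eta\cdot\nabla\Psi=\int\nabla(\theta^2u)\cdot\nabla u+O_*(a)=\|\nabla(\theta u)\|^2-\|u\nabla\theta\|^2+O_*(a).
\]
It also shows that $\eta F$, $\theta\Phi$ and $\theta u$ are within $Ck^{-1}+O_*(a)$ of $\Psi$ in $L^2$. Therefore
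\begin{equation}\label{onebody}
\int F\nabla\eta\cdot\nabla\Psi+\int W_k\eta F\Psi\ge\|\nabla(\theta u)\|^2+\int W_k\Psi^2-Ck^{-1/2}-O_*(a).
\end{equation}

\subsection{Short Range Renormalization}

\begin{lemma}\label{ren1}
We have $\mathcal R\lesssim_*a$ and
\[
I=\int\eta\Psi\,(Y^a*\nu)+O_*(a|\ln a|).
\]
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{one}, the bound on $\mathcal R$ follows from
\begin{equation}\label{Rclaim}
\sum_j\int d_j^2\big(|\nabla\eta|^2+|\nabla_j\eta|^2\big)\lesssim_*1 .
\end{equation}
Differentiating $\eta$ and using \eqref{F1} and Lemma \ref{cut}, we find
\[
|\nabla\eta|^2+|\nabla_j\eta|^2\lesssim_*p+\one_{\nu(B_{4\eps}(x))\le C_3\eps^3\Lambda}\int_{B_{2\eps}(x)}|\nabla_j\Psi(y,X)|^2dy .
\]
By \eqref{palm} and \eqref{F1}, $\int p\sum_jd_j^2\lesssim_*aN/L^3\lesssim1$. In the other term we integrate $d_j^2$ over $x$. The result is at most
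\[
C_*a\sum_j\int\one_{|y-x_j|\le3\eps}\,\one_{\nu(B_{3\eps}(x_j))\le C_3\eps^3\Lambda}\,|\nabla_j\Psi(y,X)|^2dy\,dX .
\]
Average over the particle playing the role of $y$. For each $j$, at most $O_*(a^{-1})$ choices contribute. So this expression is $\lesssim_*\langle T_N\rangle/N\lesssim1$, which proves \eqref{Rclaim}.

Next, let $I_0$ be the expression $I$ with $F$ replaced by $f_j$ in the $j$-th summand. The same averaging gives
\[
\sum_j\int\frac{\one_j}{1+n_j}|\nabla_j\Psi|^2\le\frac{\langle T_N\rangle}N .
\]
Indeed, when $\one_j=1$, the number $1+n_j$ counts all other particles within $4aR$ of $x_j$. By \eqref{F1}--\eqref{F4}, \eqref{one} and \eqref{palm}, the gradient terms and the terms with $v_j$ contribute to $|I-I_0|$ at most a constant times
\[
\int\eta\one_\cB\sum_jd_j\big(|\nabla\Psi|+|\nabla_j\Psi|+v_j^{1/2}\Psi\big)\lesssim\Big(\int p\sum_jn_jd_j^2\Big)^{1/2}\lesssim_*a .
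\]
By \eqref{F2}, \eqref{F5} and \eqref{palm}, the near part of the tail contributes at most a constant times
\[
\Big(\int\sum_j|V_j^{\rm near}|\Psi^2\Big)^{1/2}\Big(\int p\sum_{i\ne j}|V_j^{\rm near}|\one_i\Big)^{1/2}\lesssim_*a|\ln a| .
\]
The far part is $\int\eta\Psi(F-1)\sum_jV_j^{\rm far}$. It is bounded by a constant times
\[
\|\one_\cA\Psi\|\Big(\int p\,\Big|\sum_jV_j^{\rm far}\Big|^2\Big)^{1/2}\lesssim_*a .
\]
Thus $I-I_0=O_*(a|\ln a|)$.

Finally we use \eqref{scat} in the variable $x-x_j$, with $x+x_j$ and the other particles fixed, and with test function $\eta\Psi$. It gives
\begin{equation}\label{twobody}
\int\nabla f_j\cdot(\nabla-\nabla_j)(\eta\Psi)+V_jf_j\eta\Psi=a\int Y^a(x-x_j)\,\eta\Psi .
\end{equation}
To justify this choice of test function, recall that $\eta=\varphi_\eps*(\theta^2\Phi)$ with $\theta^2\Phi\in L^2_z(H^1_X)$. The identity holds when $\theta^2\Phi$ is replaced by a smooth compactly supported function, and both sides are continuous in the norm of this space. Sum \eqref{twobody} over $j$. The terms in which the derivatives fall on $\eta$ are bounded by $\mathcal R$. The remaining terms on the left form $I_0$.
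\end{proof}

\subsection{Long Range Renormalization}

\begin{lemma}\label{ren2}
We have
\[
\int\eta\Psi\,(Y^a*\nu)=\frac1{aN}\,\EE\langle\theta^2\tn,U\tn\rangle+O(k^{-1})+O_*(a^{1/2}).
\]
\end{lemma}
\begin{proof}
For fixed $z$ and $X$, put
\[
\xi_z(x)=\varphi_\eps(z-x)\big(\Psi(x)-u(z)\big),\qquad D(z)^2=\eps^{-3}\int_{B_\eps(z)}|\nabla\Psi|^2dx .
\]
Then $\|D\|\lesssim1$. By Poincar\'e's inequality,
\[
\|\nabla\xi_z\|_2+\eps^{-1}\|\xi_z\|_2\lesssim\eps^{-3/2}D(z).
\]
We decompose
\begin{equation}\label{dec}
\int\eta\Psi\,(Y^a*\nu)=\int\theta^2\Phi\,u\,(Y^a*\tn)+\int\theta^2\Phi\Big(\int\xi_z\,(Y^a*\nu)\,dx\Big)dz\,dX .
\end{equation}
In the last term, insert $Y^a*\nu=U_R\tn+\dv(\bJ*\nu)$ and integrate by parts in $x$. Then use \eqref{pdom}, \eqref{palm}, \eqref{Jbound} and \eqref{ap3}. The term is bounded by a constant times
\[
\Big(\int p\big((|\bJ|*\nu)^2+\eps^2|U_R\tn|^2\big)\Big)^{1/2}
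\lesssim\Lambda^{1/2}\big(\|\bJ_R\|_2^2+R^{-1}+\eps^2\big)^{1/2}+O_*(a^{1/2}).
\]
By our choice of parameters, this is $O(k^{-1})+O_*(a^{1/2})$.

We make three replacements in the first term on the right of \eqref{dec}. We use that $\int p|U\tn|^2\lesssim\Lambda$, by \eqref{palm} and \eqref{ap3}.
\begin{enumerate}[(i)]
\item Replace $Y^a*\tn$ by $U\tn$. Where $\theta\ne0$ we have $\tn\lesssim\Lambda$. By \eqref{Ysmooth} and \eqref{choiceR}, the error is $O(k^{-2})+O_*(a)$.
\item Replace $\Phi$ by $u$. By \eqref{close}, the error is $O_*(a)$.
\item Replace $u^2$ by $\varphi_\eps*\Psi^2$. The difference is non-negative, at most $C\eps^2D^2$, and at most $\varphi_\eps*\Psi^2$. Hence it is $\lesssim\eps D(\varphi_\eps*\Psi^2)^{1/2}$, and the error is $\lesssim\eps\Lambda^{1/2}\le k^{-1}$.
\end{enumerate}
By symmetry, the resulting expression is
\[
\int\theta^2(\varphi_\eps*\Psi^2)\,U\tn=\frac1{aN}\,\EE\int\sum_{i=1}^Na\,\varphi_\eps(z-x_i)\,(\theta^2U\tn)^{(i)}(z)\,dz ,
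\]
where the superscript $(i)$ means that particle $i$ is omitted. Restoring this particle changes both $\theta$ and $U\tn$ by $O_*(a)$. Since $\EE\int\tn(1+|U\tn|)\lesssim L^3$, the total error is $O_*(a)$.
\end{proof}

The cut-off appears in only one factor of $\langle\theta^2\tn,U\tn\rangle$. The choice \eqref{pigeon} lets us put it in both factors, after which the positivity of $U$ applies.

\begin{lemma}\label{ren3}
Let $\bar\nu=\EE[\theta^2\tn]$. Then
\[
\EE\langle\theta^2\tn,U\tn\rangle\ge\langle\bar\nu,U\bar\nu\rangle-Ck^{-1/2}L^3 .
\]
\end{lemma}
\begin{proof}
Let $M'=k^4M$. Write $\tn=\nu_1+\nu_2+\nu_3$, where $\nu_1=\theta^2\tn$ and $\nu_3=\tn\one_{S\ge M'}$. Then $0\le\nu_2\le\tn\one_{M\le S<M'}$. By \eqref{pigeon},
\[
\EE|\langle\nu_1,U\nu_2\rangle|\lesssim k^{-1/2}L^3 .
\]
The function $\ln S$ is $1$-Lipschitz, so the supports of $\nu_1$ and $\nu_3$ are at distance at least $\ln(2k^4/3)>2$. Since $U*\varphi*\varphi=bK$ outside $B_2$,
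\[
\langle\nu_1,U\nu_3\rangle=\langle\varphi*\nu_1,U(\varphi*\nu_3)\rangle .
\]
We have $\varphi*\tn\lesssim S^{1/2}$ pointwise. Therefore
\[
(\varphi*\nu_1)^4\lesssim MS,\qquad(\varphi*\nu_3)^{4/3}\lesssim(M')^{-1/3}S .
\]
By the Calder\'on-Zygmund theorem, $U$ is bounded on $L^4$. H\"older's inequality and $\EE\int S\lesssim L^3$ now give
\[
\EE|\langle\nu_1,U\nu_3\rangle|\lesssim(M/M')^{1/4}L^3=L^3/k .
\]
Finally, $\EE\langle\nu_1,U\nu_1\rangle\ge\langle\bar\nu,U\bar\nu\rangle$ by Jensen's inequality.
\end{proof}

\noindent\emph{Proof of Proposition \ref{rem}.}
Combining \eqref{basic}, \eqref{onebody} and Lemmas \ref{ren1}--\ref{ren3}, we obtain
\begin{equation}\label{final}
\mu_N\|\theta\Phi\|^2\ge\|\nabla(\theta u)\|^2+\int W_k\Psi^2+\frac{\langle\bar\nu,U\bar\nu\rangle}{aN}-Ck^{-1/2}-O_*(a^{1/2}).
\end{equation}
Let $k\to\infty$ along the sequence, so slowly that all $O_*$ errors tend to zero. Then $\|\theta\Phi\|\to1$ and $\|\theta u-\Psi\|\to0$.

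By Lemma \ref{cut}(4), the difference $\bar\nu(L\,\cdot)-\varphi_{\eps/L}*\rho_N$ tends to zero in $L^1$. Hence $\bar\nu(L\,\cdot)\to\rho$ weakly as measures. These functions are bounded in $L^2$ by \eqref{ap3}, so $\rho\in L^2$. By scale invariance and weak lower semicontinuity,
\[
\liminf L^{-3}\langle\bar\nu,U\bar\nu\rangle\ge\langle\rho,U\rho\rangle .
\]
Also $\liminf m\int W_k\Psi^2\ge\int W\rho$.

In Region II we drop the kinetic term in \eqref{final}. In Region I, the density matrix of $\theta u$ in the first variable tends to $\gamma$ in trace norm. Hence $\liminf\|\nabla(\theta u)\|^2\ge\Tr(-\Delta\gamma)$. This proves the first inequality in \eqref{remeq}. The second follows from the Hoffmann-Ostenhof inequality $m\Tr(-\Delta\gamma)\ge\int|\nabla\sqrt\rho|^2$.

The limit $\rho$ vanishes outside $\Omega$ because $|\partial\Omega|=0$, and $\int W\rho<\infty$ by \eqref{ap1}. In Region I, $\sqrt{\rho_N}$ is bounded in $H^1_0(\Omega)$, so $\sqrt\rho\in H^1_0(\Omega)$. Thus $\rho\in\mathcal D$.\hfill$\Box$

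\section{Stability of Dipolar Potentials}\label{sec8}

We decompose the tail into pieces of finite range, following Fefferman and de la Llave \cite{FdL}. Choose a radial function $0\le\zeta\in C_c^\infty(B_{1/2})$, normalized so that
\[
\int_0^\infty(\zeta\star\zeta)(x/t)\,\frac{dt}{t^2}=\frac1{|x|}.
\]
Put $g=\partial_\be\zeta$, so that $\int g=0$, and define
\[
P(x)=-\partial_\be^2\int_1^\infty(\zeta\star\zeta)(x/t)\,\frac{dt}{t^2}=\int_1^\infty(g\star g)(x/t)\,\frac{dt}{t^4}.
\]
The first integral is smooth and radial, and it equals $|x|^{-1}$ for $|x|\ge1$. Hence $P$ is bounded and even, $P=K$ outside $B_1$, and $\int_{B_1}P=4\pi/3$.

\begin{lemma}\label{tail}
For $0<\lambda\le1$ and all $n\ge2$,
\[
\lambda\sum_{i<j}P(x_i-x_j)\ge-C\lambda^{1/3}\Big(T_n+\lambda\sum_{i<j}\one_{B_1}(x_i-x_j)\Big).
\]
\end{lemma}
\begin{proof}
For $t\ge1$ and $z\in\R^3$, put $g_i=g((x_i-z)/t)$. Then
\[
\sum_{i<j}P(x_i-x_j)=\int_1^\infty\frac{dt}{t^7}\int dz\sum_{i<j}g_ig_j .
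\]
Let $B=B_{t/2}(z)$. Let $n_B$ be the number of particles in $B$, and let $T_B$ be the form $\sum_i\int\one_B(x_i)|\nabla_i\Psi|^2$. Put $n_*=(t/\lambda)^{1/3}\ge1$. We split the configuration space according to which particles lie in $B$.

If $n_B>n_*$, then
\[
\sum_{i<j}g_ig_j\ge-\frac12\sum_ig_i^2\ge-\frac{C}{n_*}n_B(n_B-1).
\]
If $n_B\le n_*$, we use $\int g=0$. The $L^1$ Poincar\'e inequality in the variable $x_i$ gives
\[
\Big|\int_Bg_i|\Psi|^2dx_i\Big|\lesssim\int_B\big(n_*^{-1}|\Psi|^2+n_*t^2|\nabla_i\Psi|^2\big)dx_i .
\]
We multiply by the bounded factor $g_j$ and sum over pairs. In both cases,
\[
\sum_{i<j}g_ig_j\ge-C\big(n_*^{-1}n_B(n_B-1)+n_*^2t^2T_B\big).
\]
Integrate over $z$ and use $\lambda n_*^2/t=n_*^{-1}$. This gives
\[
\lambda t^{-6}\int dz\sum_{i<j}g_ig_j\ge-\frac C{n_*}\Big(\lambda t^{-3}\sum_{i<j}\one_{|x_i-x_j|\le t}+T_n\Big).
\]
Apply Lemma \ref{pairs} to the first term. We conclude with $\int_1^\infty n_*^{-1}\,dt/t=3\lambda^{1/3}$.
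\end{proof}

\noindent\emph{Proof of Theorem \ref{stab}.}
(1) By Lemma \ref{pairs}, rescaled, $\sum_{i<j}\one_{B_1}\lesssim T_n+\sum_{i<j}v_0$. Also $K\one_{|x|>1}\ge P-C\one_{B_1}$. Lemma \ref{tail} with $\lambda=1$ therefore gives
\[
b\sum_{i<j}(K\one_{|x|>1})(x_i-x_j)\ge-Cb\Big(T_n+\sum_{i<j}v_0(x_i-x_j)\Big).
\]
So \eqref{S} holds for small $b$. By Sobolev's inequality, the tail changes $\mathcal S(w)$ by at most $Cb(1+\|\nabla w\|_2^2)$. Hence, as $b\to0$, $\fa_0$ tends to the scattering length of $v_0$, which is positive. Thus $\edd\to0$.

(2) By Lemma \ref{tail},
\[
T_n+\sum_{i<j}V\ge(1-C\lambda^{1/3})T_n+\lambda(s-C\lambda^{1/3})\sum_{i<j}\one_{B_1}.
\]
Since $v$ is bounded and supported in $\overline B_1$, this gives \eqref{S} for small $\lambda$. Moreover,
\[
\mathcal S(w)=2\|\nabla w\|_2^2+\tfrac{4\pi}3\lambda(1+s)+O(\lambda)\big(\|\nabla w\|_2+\|\nabla w\|_2^2\big).
\]
Hence $8\pi\fa_0=\frac{4\pi}3\lambda(1+s)+O(\lambda^2)$. Since $b=\lambda$, we get $\edd=(1+s)^{-1}+O(\lambda)$.\hfill$\Box$

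\begin{thebibliography}{99}

\bibitem{BBCOS} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, The Lee-Huang-Yang energy for a dilute gas of hard spheres: an upper bound, arXiv:2603.13084.

\bibitem{CWZ} X. Chen, J. Wu and Z. Zhang, The second order 2D behaviors of a 3D Bose gas in the Gross-Pitaevskii regime, arXiv:2401.15540.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.

\bibitem{Dy} F. J. Dyson, Ground-state energy of a hard-sphere gas, \emph{Phys. Rev.} 106 (1957), 20--26.

\bibitem{FdL} C. Fefferman and R. de la Llave, Relativistic stability of matter I, \emph{Rev. Mat. Iberoamericana} 2 (1986), 119--213.

\bibitem{FS} S. Fournais and J. P. Solovej, The energy of dilute Bose gases II: the general case, \emph{Invent. Math.} 232 (2023), 863--994.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

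\bibitem{Gr} A. Griesmaier, J. Werner, S. Hensler, J. Stuhler and T. Pfau, Bose-Einstein condensation of chromium, \emph{Phys. Rev. Lett.} 94 (2005), 160401.

\bibitem{La} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein and T. Pfau, The physics of dipolar bosonic quantum gases, \emph{Rep. Prog. Phys.} 72 (2009), 126401.

\bibitem{Lee} J. O. Lee, Ground state energy of dilute Bose gas in small negative potential case, \emph{J. Stat. Phys.} 134 (2009), 1--18.

\bibitem{Li} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, \emph{Phys. Rev. A} 29 (1984), 3018--3028.

\bibitem{LS} E. H. Lieb and R. Seiringer, Proof of Bose-Einstein condensation for dilute trapped gases, \emph{Phys. Rev. Lett.} 88 (2002), 170409.

\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Bosons in a trap: a rigorous derivation of the Gross-Pitaevskii energy functional, \emph{Phys. Rev. A} 61 (2000), 043602.

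\bibitem{LY} E. H. Lieb and J. Yngvason, Ground state energy of the low density Bose gas, \emph{Phys. Rev. Lett.} 80 (1998), 2504--2507.

\bibitem{LP} A. R. P. Lima and A. Pelster, Quantum fluctuations in dipolar Bose gases, \emph{Phys. Rev. A} 84 (2011), 041604(R).

\bibitem{RT} L. Reichmann and A. Triay, On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases, arXiv:2607.00859.

\bibitem{RBBB} S. Ronen, D. C. E. Bortolotti, D. Blume and J. L. Bohn, Dipolar Bose-Einstein condensates with dipole-dependent scattering length, \emph{Phys. Rev. A} 74 (2006), 033611.

\bibitem{Tr1} A. Triay, Derivation of the dipolar Gross-Pitaevskii energy, \emph{SIAM J. Math. Anal.} 50 (2018), 33--63.

\bibitem{Tr2} A. Triay, Derivation of the time-dependent Gross-Pitaevskii equation for the dipolar gases, arXiv preprint, 2019.

\bibitem{YY} S. Yi and L. You, Trapped atomic condensates with anisotropic interactions, \emph{Phys. Rev. A} 61 (2000), 041604(R).

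\bibitem{Yin} J. Yin, The ground state energy of dilute Bose gas in potentials with positive scattering length, \emph{Comm. Math. Phys.} 295 (2010), 1--27.

\end{thebibliography}

\end{document}
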